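\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title{The multiplicities of the Dirichlet eigenvalues of spherical
  shells and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The analogue for spherical shells of Bourget's problem on the
  eigenvalues of a disc is solved in all odd dimensions. A Dirichlet
  eigenspace of any such shell has at most two irreducible components.
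  This bound is attained, and there is only one component when the
  ratio of the radii is algebraic. In even dimensions there are at
  most four components, except possibly when the ratio is a totally
  real algebraic number. In particular, apart from that case, every
  Dirichlet eigenvalue of a plane annulus has multiplicity at most
  eight.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bourget's hypothesis}

The Dirichlet eigenvalues of the unit disc are the squares of the
positive zeros of the Bessel functions $J_0,J_1,J_2,\ldots$. Bourget's
hypothesis of 1866 says that no two of these functions share a
positive zero, so that symmetry accounts for all the multiplicity in
the spectrum. The recurrence relations show that a shared zero would be
an algebraic number \cite[\S15.28]{Watson}, and the hypothesis then
follows from a theorem of Siegel.

\begin{theorem}[Siegel, \cite{Siegel}; see also \cite{Shidlovskii}]
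  \label{Siegel}
  Let $\xi_1,\ldots,\xi_m$ be nonzero algebraic numbers with distinct
  squares. Then the $2m$ numbers $J_0(\xi_j)$, $J_0'(\xi_j)$ are
  algebraically independent.
\end{theorem}

This paper is about what happens when a concentric hole is made in the
disc, or in a ball. Eigenvalues belonging to different symmetry types
then do coincide for suitable sizes of hole. The problem is to decide
how many can coincide at once, and in particular whether there is any
bound.

\subsection{Spherical shells}

Let $n \ge 2$ and $\rho > 1$, and consider the shell
\[ \Omega^n_\rho = \{x \in \R^n : 1 < |x| < \rho\}. \]
Every spherical shell is similar to one of these. Put
$\alpha = (n-2)/2$ and $\N = \{0,1,2,\ldots\}$. We call the elements of
$\alpha + \N$ \emph{orders}. They are integers when $n$ is even, and
halves of odd integers when $n$ is odd. For $z > 0$ write
\[ p_\nu(z) = (J_\nu(z), Y_\nu(z)) \in \R^2, \]
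and write $p \wedge q$ for the determinant of two vectors in $\R^2$.

\begin{defn}
  For $0 < a < b$, let $S(a,b)$ be the set of orders $\nu$ such that
  \[ p_\nu(a) \wedge p_\nu(b)
     = J_\nu(a)Y_\nu(b) - Y_\nu(a)J_\nu(b) = 0. \]
\end{defn}

Let $\lambda = k^2$, with $k > 0$, be a Dirichlet eigenvalue of
$-\Delta$ on $\Omega^n_\rho$. By separation of variables, its
eigenspace is spanned by the functions
\[ r^{-\alpha}\,\bigl(p_\nu(k) \wedge p_\nu(kr)\bigr)\,\Phi(x/r),
   \qquad r = |x|, \]
where $\nu \in S(k,\rho k)$ and $\Phi$ is a spherical harmonic of degree
$\nu - \alpha$. So
\[ s(\lambda) = |S(k,\rho k)| \]
is the number of irreducible components of the eigenspace under the
orthogonal group. When $n = 2$ the multiplicity of $\lambda$ is at most
$2s(\lambda)$.

\subsection{Outline of the paper}

In section~\ref{Bessel section} we attach rational functions to small
sets of orders. They take equal values at $a$ and $b$ whenever the
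orders lie in $S(a,b)$. Section~\ref{algebraic section} shows that,
whatever the orders are, two of these functions generate the whole
field of rational functions in $z$ or in $z^2$. Thus if $S(a,b)$ is
large then both $a$ and $b$ are algebraic. In
section~\ref{multiplicity section} we compare this with the
transcendence theorems. The answer in odd dimensions is complete.

\begin{thm}[\ref{odd theorem}, \ref{dense}]
  Let $n \ge 3$ be odd. For every $\rho > 1$ and every Dirichlet
  eigenvalue $\lambda$ of $\Omega^n_\rho$ we have $s(\lambda) \le 2$,
  and $s(\lambda) = 1$ if $\rho$ is algebraic. The value $2$ is
  attained for a dense set of $\rho$.
\end{thm}

In even dimensions one case is left over.

\begin{thm}[\ref{even theorem}, \ref{even corollary}]
  Let $n \ge 2$ be even and let $\lambda$ be a Dirichlet eigenvalue of
  $\Omega^n_\rho$. Suppose that $\rho$ and $\sqrt\lambda$ are not both
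  totally real algebraic numbers. Then $s(\lambda) \le 4$, and
  $s(\lambda) \le 3$ if $\rho$ is algebraic.
\end{thm}

We do not obtain a bound in the excluded case. For example, for a plane
annulus with rational $\rho$ the theorem gives multiplicity at most six
for every transcendental eigenvalue, but algebraic eigenvalues are not
ruled out. Theorem~\ref{even theorem} reduces that case to a question
about common roots of Lommel polynomials.

The existence of annuli with eigenvalues of multiplicity greater than
two is known; see Bobkov \cite{Bobkov}, where such eigenvalues are an
obstacle to finding the Pleijel constant. The upper bounds that I know
for the multiplicities of an arbitrary annulus grow like a power of
$\lambda$. They come from remainder estimates in Weyl's law, such as
that of Guo, M\"uller, Wang and Wang \cite{GMWW}.

The plan of using recurrences to make a multiple eigenvalue algebraic,
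and then quoting a transcendence theorem, is the classical one described
above. Lvovsky and Mangoubi \cite{LM} used it to bound the
multiplicities of the clamped circular plate by six, and our statements
for algebraic $\rho$ follow the same pattern. In those problems there is
one unknown number, so one nontrivial polynomial equation is enough. For
a general shell there are two, $k$ and $\rho$, and it must be shown that
the equations have no curve in common for any choice of orders. That is
the new step here.

\section{Bessel functions}\label{Bessel section}

\subsection{Lommel polynomials}

We use the following standard identities, from \cite{Watson}:
\begin{equation}\label{identities}
  p_{\nu-1} + p_{\nu+1} = \frac{2\nu}{z}\,p_\nu, \qquad
  p_\nu \wedge p_{\nu+1} = -\frac{2}{\pi z}, \qquad
  p_\nu \wedge p_\nu' = \frac{2}{\pi z}.
\end{equation}
In particular $p_\nu(z) \neq 0$ for $z > 0$. So for each
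$\nu \in S(a,b)$ there is a nonzero real number $\kappa_\nu$ with
\begin{equation}\label{kappa}
  p_\nu(b) = \kappa_\nu\, p_\nu(a).
\end{equation}

For orders $\nu \le \mu$, define $D_{\nu\mu}$ by
\[ p_\nu(z) \wedge p_\mu(z) = -\frac{2}{\pi z}\,D_{\nu\mu}(z). \]
By (\ref{identities}),
\begin{equation}\label{recurrence}
  D_{\nu\nu} = 0, \qquad D_{\nu,\nu+1} = 1, \qquad
  D_{\nu,\mu+1} = \frac{2\mu}{z}\,D_{\nu\mu} - D_{\nu,\mu-1}.
\end{equation}
Thus $D_{\nu\mu}$ is the Lommel polynomial $R_{\mu-\nu-1,\nu+1}$ of
\cite[\S9.6]{Watson}. The facts we need about it are classical. In the
expansions below, $c$ denotes a nonzero constant, which may change from
one formula to the next.

\begin{lemma}\label{Lommel}
  Let $\nu < \mu$ be orders and put $m = \mu - \nu - 1$.
  \begin{enumerate}
  \item $D_{\nu\mu}$ is a polynomial in $1/z$ of degree $m$ with
    rational coefficients, and
    $D_{\nu\mu}(-z) = (-1)^m D_{\nu\mu}(z)$.
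  \item The roots of this polynomial are real and simple. In
    particular, at each point of $\PP(\C) \smallsetminus \{0\}$,
    including $\infty$, the function $D_{\nu\mu}$ is regular and has at
    most a simple zero.
  \item If $\mu \ge \nu + 2$ then, as $z \to 0$,
    \[ D_{\nu\mu}(z) = c\,z^{\nu-\mu+1}
       \left(1 - \Bigl(\frac{1}{\nu+1} - \frac{1}{\mu-1}\Bigr)
       \frac{z^2}{4} + O(z^4)\right). \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part 1 follows from (\ref{recurrence}) by induction, and part 2 is
  trivial for $m = 0$. Suppose $m \ge 1$. Let $W$ be the diagonal matrix
  with entries $2(\nu+1),\ldots,2(\mu-1)$, and let $A$ be the
  $m \times m$ matrix with entries $1$ next to the diagonal and $0$
  elsewhere. By (\ref{recurrence}),
  \[ D_{\nu\mu} = \det(z^{-1}W - A)
     = \det W \cdot \det\bigl(z^{-1}I - W^{-1/2}AW^{-1/2}\bigr). \]
  The matrix $W^{-1/2}AW^{-1/2}$ is real and symmetric, so it is
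  diagonalizable with real eigenvalues. It is tridiagonal with nonzero
  entries next to the diagonal, so an eigenvector for a given eigenvalue
  is determined by its first coordinate. Hence the eigenvalues are
  simple, which gives part 2.

  Expanding the determinant gives
  \[ D_{\nu\mu} = z^{-m}\det W\,\Bigl(1 - \frac{z^2}{4}
     \sum_{j=\nu+1}^{\mu-2}\frac{1}{j(j+1)} + O(z^4)\Bigr), \]
  and the sum telescopes to $\frac{1}{\nu+1} - \frac{1}{\mu-1}$.
\end{proof}

\subsection{Consecutive orders}

The next lemma ensures that part 3 of lemma~\ref{Lommel} applies to all
the pairs of orders that we shall meet.

\begin{lemma}\label{gaps}
  Distinct members of $S(a,b)$ differ by at least $2$.
\end{lemma}
\begin{proof}
  Let $\theta_\nu(z)$ be a continuous choice of the polar angle of
  $p_\nu(z)$. It is strictly increasing, by the third identity in
  (\ref{identities}). If $\nu \in S(a,b)$ then
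  $\theta_\nu(b) - \theta_\nu(a) = \pi m_\nu$ for a positive integer
  $m_\nu$. The function
  \[ u_\nu(z) = \sqrt z\,\bigl(p_\nu(a) \wedge p_\nu(z)\bigr) \]
  then vanishes at $a$, at $b$, and at exactly $m_\nu - 1$ points between
  them.

  Suppose $\nu$ and $\nu+1$ both lie in $S(a,b)$. Since
  $p_\nu \wedge p_{\nu+1}$ never vanishes, $\theta_\nu - \theta_{\nu+1}$
  stays in an open interval of length $\pi$. So
  $|m_\nu - m_{\nu+1}| < 1$, that is, $m_\nu = m_{\nu+1}$. On the other
  hand,
  \[ u_\nu'' + \Bigl(1 - \frac{\nu^2 - 1/4}{z^2}\Bigr)u_\nu = 0, \]
  and the coefficient is strictly decreasing in $\nu \ge 0$. By Sturm's
  comparison theorem, $u_\nu$ has a zero strictly between any two
  consecutive zeros of $u_{\nu+1}$. Hence $m_\nu - 1 \ge m_{\nu+1}$, a
  contradiction.
\end{proof}

\subsection{Rational invariants}

Membership of $\nu$ in $S(a,b)$ says that the line spanned by $p_\nu(z)$
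is in the same position at $z = a$ and at $z = b$. The lines move
transcendentally, but their cross-ratios are rational functions of $z$.
In odd dimensions so are the tangents of the angles between them. Put
\[ h(\nu) = \frac{1}{\nu+1} + \frac{1}{\nu-1} = \frac{2\nu}{\nu^2-1}. \]

\begin{lemma}\label{cross ratio}
  Let $\nu_1 < \nu_2 < \nu_3 < \nu_4$ lie in $S(a,b)$, and let
  \[ X = X[\nu_1,\nu_2,\nu_3,\nu_4]
       = \frac{D_{\nu_1\nu_2}\,D_{\nu_3\nu_4}}
              {D_{\nu_1\nu_3}\,D_{\nu_2\nu_4}}. \]
  \begin{enumerate}
  \item $X$ is a rational function of $x = z^2$ with rational
    coefficients, and
    \[ X = c\,x^{\nu_3-\nu_2}
       \Bigl(1 + \frac{h(\nu_2) - h(\nu_3)}{4}\,x + O(x^2)\Bigr). \]
  \item As a function of $x$, every zero of $X$ in
    $\PP(\C) \smallsetminus \{0\}$ has multiplicity at most $2$.
  \item If the denominator does not vanish at $z = a$ then $X$ takes the
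    same value at $z = a$ and at $z = b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By lemma~\ref{gaps} we can apply lemma~\ref{Lommel}(3) to all four
  factors. The resulting exponent of $z$ is
  \[ (\nu_1 - \nu_2) + (\nu_3 - \nu_4) - (\nu_1 - \nu_3)
     - (\nu_2 - \nu_4) = 2(\nu_3 - \nu_2). \]
  Each factor is an even or an odd function, so $X$ is even. In the
  coefficient of $z^2/4$ the terms involving $\nu_1$ and $\nu_4$ cancel,
  leaving $h(\nu_2) - h(\nu_3)$. This proves part 1.

  By lemma~\ref{Lommel}(2), the zeros of $X$ other than $0$ have
  multiplicity at most $2$ in the variable $z$. Passing to $x = z^2$
  does not increase multiplicities, so part 2 holds.

  By (\ref{kappa}), for $\nu < \mu$ in $S(a,b)$ we have
  \begin{equation}\label{scaling}
    D_{\nu\mu}(b) = \frac ba\,\kappa_\nu\kappa_\mu\,D_{\nu\mu}(a).
  \end{equation}
  So the numerator and the denominator of $X$ are multiplied by the same
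  nonzero number on passing from $a$ to $b$.
\end{proof}

Now suppose that $n$ is odd. Identify $p_\nu$ with the Hankel function
$H_\nu = J_\nu + iY_\nu$. We have $H_{-1/2} = \sqrt{2/(\pi z)}\,e^{iz}$
and $H_{1/2} = -iH_{-1/2}$, so the recurrence gives
\begin{equation}\label{Hankel}
  H_\nu(z) = \sqrt{\frac{2}{\pi z}}\;e^{iz}B_\nu(z), \qquad
  B_\nu \in \Q(i)[1/z].
\end{equation}
Taking the real part of $\overline{H_\nu}H_\mu$ for $z > 0$, we get
\[ J_\nu J_\mu + Y_\nu Y_\mu = \frac{2}{\pi z}\,E_{\nu\mu}(z), \qquad
   E_{\nu\mu} \in \Q[1/z]. \]

\begin{lemma}\label{tangent}
  Let $n$ be odd, let $\nu < \mu$ lie in $S(a,b)$, and let
  $T = T[\nu,\mu] = D_{\nu\mu}/E_{\nu\mu}$.
  \begin{enumerate}
  \item $T \in \Q(z)$, and
    $T = c\,z^{2\nu}\bigl(1 - \frac14 h(\nu)z^2 + O(z^4)\bigr)$.
  \item Every zero of $T$ in $\PP(\C) \smallsetminus \{0\}$ is simple.
  \item $T(a) = T(b)$, as points of $\PP(\C)$.
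  \end{enumerate}
\end{lemma}
\begin{proof}
  For these orders $Y_\nu = \pm J_{-\nu}$, so
  \[ Y_\nu = c\,z^{-\nu}\Bigl(1 + \frac{z^2}{4(\nu-1)} + O(z^4)\Bigr). \]
  Also $J_\nu J_\mu/(Y_\nu Y_\mu) = O(z^{2\nu+2\mu})$, and
  $2\nu + 2\mu \ge 6$ by lemma~\ref{gaps}. Hence
  \[ E_{\nu\mu} = c\,z^{1-\nu-\mu}
     \left(1 + \Bigl(\frac{1}{\nu-1} + \frac{1}{\mu-1}\Bigr)
     \frac{z^2}{4} + O(z^4)\right), \]
  and part 1 follows from lemma~\ref{Lommel}(3). Part 2 follows from
  lemma~\ref{Lommel}(2), since $E_{\nu\mu}$ has no pole except at $0$.

  For $z > 0$, the value $-T(z)$ is the ratio of the determinant of
  $p_\nu(z)$ and $p_\mu(z)$ to their scalar product. These two numbers
  do not vanish together, and by (\ref{kappa}) both are multiplied by
  $\kappa_\nu\kappa_\mu$ on passing from $a$ to $b$.
\end{proof}

\section{Algebraicity}\label{algebraic section}

\subsection{Generating the field of rational functions}

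The degrees of the functions $X$ and $T$ are unbounded, so we cannot
eliminate variables by direct calculation. The following criterion uses
only two terms of their expansions at $0$, and the multiplicities of
their other zeros.

\begin{lemma}\label{birational}
  Let $p,q,r$ be positive integers, and let $f,g \in \Q(x)$ have
  expansions
  \[ f = c_1x^p\bigl(1 + \sigma x^r + O(x^{r+1})\bigr), \qquad
     g = c_2x^q\bigl(1 + \tau x^r + O(x^{r+1})\bigr), \]
  with $c_1c_2 \neq 0$. Suppose that
  \begin{enumerate}
  \item[\textup{(a)}] $\sigma/p \neq \tau/q$;
  \item[\textup{(b)}] $p$ and $q$ have no common divisor $e$ with
    $1 < e \le r$;
  \item[\textup{(c)}] every zero of $g$ in
    $\PP(\C) \smallsetminus \{0\}$ has multiplicity less than $q$.
  \end{enumerate}
  Then $\C(f,g) = \C(x)$. Furthermore, if $x_1 \neq x_2$ are complex
  numbers with $f(x_1) = f(x_2)$ and $g(x_1) = g(x_2)$ in $\PP(\C)$,
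  then $x_1$ and $x_2$ are algebraic.
\end{lemma}
\begin{proof}
  By L\"uroth's theorem, $\C(f,g) = \C(\phi)$ for some $\phi \in \C(x)$.
  Composing with a M\"obius transformation, we may assume that
  $\phi(0) = 0$. Let $e$ be the multiplicity of this zero, and write
  $f = F(\phi)$ and $g = G(\phi)$. Then $e$ divides $p$ and $q$, and
  \[ f = c\,\phi^{p/e}\bigl(1 + O(x^e)\bigr), \qquad
     g = c\,\phi^{q/e}\bigl(1 + O(x^e)\bigr). \]
  Thus $f^q/g^p = c\,(1 + O(x^e))$. But
  \[ f^q/g^p = c\,\bigl(1 + (q\sigma - p\tau)x^r + O(x^{r+1})\bigr), \]
  so $e \le r$ by (a), and then $e = 1$ by (b).

  It follows that $G$ has a zero of multiplicity $q$ at $0$. So every
  zero of $\phi$ in $\PP(\C)$ is a zero of $g$ of multiplicity at least
  $q$. By (c), the only zero of $\phi$ is the simple one at $0$. Hence
  $\phi$ has degree $1$, and $\C(f,g) = \C(x)$.

  Write $x = P(f,g)/Q(f,g)$, where $P$ and $Q$ are polynomials and
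  $Q(f,g) \neq 0$. Let $\Sigma \subseteq \C$ be the finite set
  consisting of the poles of $f$ and $g$ and the zeros of $Q(f,g)$.
  Whether a point lies in $\Sigma$ depends only on the values of $f$ and
  $g$ there, and a point outside $\Sigma$ is determined by those values.
  So every pair $(x_1,x_2)$ as in the statement lies in $\Sigma^2$. The
  set of such pairs is therefore finite. It is also invariant under all
  field automorphisms of $\C$, because $f$ and $g$ have rational
  coefficients. Hence it consists of algebraic points.
\end{proof}

\subsection{Large sets of orders}

\begin{prop}\label{odd algebraic}
  Let $n$ be odd. Suppose that $|S(a,b)| \ge 3$, or that
  $|S(a,b)| \ge 2$ and $b/a$ is algebraic. Then $a$ and $b$ are
  algebraic.
\end{prop}
\begin{proof}
  Suppose $\nu_1 < \nu_2 < \nu_3$ lie in $S(a,b)$. We apply
  lemma~\ref{birational} in the variable $z$, with
  \[ f = T[\nu_1,\nu_2], \qquad g = T[\nu_2,\nu_3], \qquad
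     p = 2\nu_1, \qquad q = 2\nu_2, \qquad r = 2. \]
  By lemma~\ref{tangent}(1),
  \[ \frac{\sigma}{p} = -\frac{1}{4(\nu_1^2-1)} \neq
     -\frac{1}{4(\nu_2^2-1)} = \frac{\tau}{q}, \]
  which is (a). Condition (b) holds because $p$ is odd. Condition (c)
  holds by lemma~\ref{tangent}(2), since $q \ge 5$. By
  lemma~\ref{tangent}(3) we may take $x_1 = a$ and $x_2 = b$.

  Now suppose that $\rho = b/a$ is algebraic and that $\nu < \mu$ lie in
  $S(a,b)$. Let $T = T[\nu,\mu]$. The rational function
  $T(\rho z) - T(z)$ has algebraic coefficients, and it is nonzero
  because its leading term at $0$ is $c(\rho^{2\nu} - 1)z^{2\nu}$. The
  number $a$ is either a zero of this function or a pole of $T$. So $a$
  is algebraic, and hence so is $b$.
\end{proof}

\begin{prop}\label{even algebraic}
  Let $n$ be even. Suppose that $|S(a,b)| \ge 5$, or that
  $|S(a,b)| \ge 4$ and $b/a$ is algebraic. Then $a$ and $b$ are
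  algebraic.
\end{prop}
\begin{proof}
  If $D_{\nu\mu}(a) = 0$ for some $\nu < \mu$ in $S(a,b)$ then also
  $D_{\nu\mu}(b) = 0$ by (\ref{scaling}), and we are done by
  lemma~\ref{Lommel}(1). So we may assume that this does not happen, and
  then lemma~\ref{cross ratio}(3) applies to any four members of
  $S(a,b)$.

  Suppose $\nu_1 < \cdots < \nu_5$ lie in $S(a,b)$. We apply
  lemma~\ref{birational} in the variable $x = z^2$, with $r = 1$ and
  \[ f = X[\nu_1,\nu_2,\nu_3,\nu_4], \qquad
     g = X[\nu_1,\nu_2,\nu_4,\nu_5]. \]
  By lemma~\ref{cross ratio}(1) we have $p = \nu_3 - \nu_2$,
  $q = \nu_4 - \nu_2$, and
  \[ \frac{\sigma}{p} = -\frac14\cdot
       \frac{h(\nu_3) - h(\nu_2)}{\nu_3 - \nu_2}, \qquad
     \frac{\tau}{q} = -\frac14\cdot
       \frac{h(\nu_4) - h(\nu_2)}{\nu_4 - \nu_2}. \]
  Now $\nu_2 \ge 2$ by lemma~\ref{gaps}, and $h$ is strictly convex on
  $(1,\infty)$, so these two chords have different slopes. This is (a).
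  Condition (b) is empty. Lemma~\ref{gaps} also gives $q \ge 4$, so (c)
  follows from lemma~\ref{cross ratio}(2). Since $a^2 \neq b^2$, we
  conclude that $a^2$ and $b^2$ are algebraic.

  Finally, suppose that $\rho = b/a$ is algebraic, and let $X$ be formed
  from four members of $S(a,b)$, regarded as a function of $z$. Then $a$
  is a zero of $X(\rho z) - X(z)$. This function has algebraic
  coefficients, and it is nonzero by lemma~\ref{cross ratio}(1).
\end{proof}

\section{Multiplicities}\label{multiplicity section}

\subsection{Odd dimensions}

Here the transcendence theorem we need is that of Hermite and Lindemann:
$e^\xi$ is transcendental for every nonzero algebraic number $\xi$.

\begin{theorem}\label{odd theorem}
  Let $n \ge 3$ be odd, let $\rho > 1$, and let $\lambda$ be a Dirichlet
  eigenvalue of $\Omega^n_\rho$. Then $s(\lambda) \le 2$. If $\rho$ is
  algebraic then $s(\lambda) = 1$.
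\end{theorem}
\begin{proof}
  Let $a = \sqrt\lambda$ and $b = \rho a$. If the theorem fails then $a$
  and $b$ are algebraic, by proposition~\ref{odd algebraic}. Take any
  $\nu \in S(a,b)$. By (\ref{kappa}), the ratio $H_\nu(b)/H_\nu(a)$ is
  real and nonzero. So, by (\ref{Hankel}),
  \[ e^{2i(b-a)} = \frac{B_\nu(a)\,\overline{B_\nu(b)}}
                        {\overline{B_\nu(a)}\,B_\nu(b)}. \]
  The right hand side is algebraic, and $2i(b-a)$ is a nonzero algebraic
  number. This contradicts the Hermite--Lindemann theorem.
\end{proof}

\subsection{Even dimensions}

For integer $\nu$ the expression $p_\nu(a) \wedge p_\nu(b)$ involves
$\log(b/a)$, so Siegel's theorem does not apply to a single equation.
With two orders we can eliminate the functions $Y_\nu$ altogether,
provided that the corresponding lines are distinct.

\begin{lemma}\label{parallel}
  Let $n$ be even and let $0 < a < b$ be algebraic. Then
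  $D_{\nu\mu}(a) = D_{\nu\mu}(b) = 0$ for all $\nu < \mu$ in $S(a,b)$.
\end{lemma}
\begin{proof}
  By (\ref{scaling}) it is enough to show that $D_{\nu\mu}(a) = 0$. If
  not, then (\ref{scaling}) shows that $\kappa_\nu\kappa_\mu$ is
  algebraic. The first coordinates in (\ref{kappa}) give
  \begin{equation}\label{relation}
    J_\nu(b)J_\mu(b) = \kappa_\nu\kappa_\mu\,J_\nu(a)J_\mu(a).
  \end{equation}
  Let $\xi$ be $a$ or $b$. By the recurrence, each $p_j(\xi)$ with
  $j \in \N$ is a linear combination of $p_0(\xi)$ and $p_1(\xi)$ with
  algebraic coefficients. They are not both zero, since
  $p_j(\xi) \neq 0$. As $J_1 = -J_0'$, it follows that $J_j(\xi)$ is a
  nonzero linear form in $J_0(\xi)$ and $J_0'(\xi)$ with algebraic
  coefficients. Thus (\ref{relation}) is a nontrivial algebraic relation
  between $J_0(a)$, $J_0'(a)$, $J_0(b)$ and $J_0'(b)$, contrary to
  theorem~\ref{Siegel}.
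\end{proof}

\begin{theorem}\label{even theorem}
  Let $n \ge 2$ be even, let $\rho > 1$, and let $\lambda = k^2$, with
  $k > 0$, be a Dirichlet eigenvalue of $\Omega^n_\rho$. Suppose that
  $s(\lambda) \ge 5$, or that $s(\lambda) \ge 4$ and $\rho$ is
  algebraic. Then
  \[ D_{\nu\mu}(k) = D_{\nu\mu}(\rho k) = 0
     \qquad \text{for all } \nu < \mu \text{ in } S(k,\rho k). \]
  In particular, $k$ and $\rho$ are totally real algebraic numbers.
\end{theorem}
\begin{proof}
  The first statement follows from proposition~\ref{even algebraic} and
  lemma~\ref{parallel}. By lemma~\ref{Lommel}, the numbers $1/k$ and
  $1/(\rho k)$ are then roots of a nonzero polynomial over $\Q$ all of
  whose roots are real. So they are totally real, and hence so are $k$
  and $\rho$.
\end{proof}

\begin{cor}\label{even corollary}
  If $\rho$ is not a totally real algebraic number then every Dirichlet
  eigenvalue of the plane annulus $\Omega^2_\rho$ has multiplicity at
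  most $8$. If $\rho$ is algebraic then every transcendental Dirichlet
  eigenvalue of $\Omega^2_\rho$ has multiplicity at most $6$. \qed
\end{cor}

In the case left open by theorem~\ref{even theorem}, the vectors
$p_\nu(k)$ for $\nu \in S(k,\rho k)$ are all parallel. So the bound
$s(\lambda) \le 4$ would hold for every shell if no five of the vectors
$p_0(z),p_1(z),p_2(z),\ldots$ could be parallel at a single point
$z > 0$. I have not been able to prove this.

\subsection{Sharpness}

Finally we check that the bound in theorem~\ref{odd theorem} cannot be
lowered, using the usual argument with crossing eigenvalue branches.

\begin{prop}\label{dense}
  For each $n \ge 2$, the set of $\rho$ such that $\Omega^n_\rho$ has a
  Dirichlet eigenvalue $\lambda$ with $s(\lambda) \ge 2$ is dense in
  $(1,\infty)$.
\end{prop}
\begin{proof}
  The eigenvalues belonging to the order $\nu$ are the Dirichlet
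  eigenvalues of
  \[ -\frac{d^2}{dr^2} + \frac{\nu^2 - 1/4}{r^2} \]
  on $(1,\rho)$. Write $k_{\nu,m}(\rho)^2$ for the $m$th of them. It is
  continuous in $\rho$. Fix $\nu = \alpha + 1$. The potential is bounded,
  so $k_{\nu,m}/m \to \pi/(\rho-1)$ as $m \to \infty$. Also
  $k_{\mu,1}/\mu \to 1/\rho$ as $\mu \to \infty$. Indeed, the potential
  for $\mu$ is at least $(\mu^2 - 1/4)/\rho^2$, and the matching upper
  bound comes from test functions supported near $r = \rho$.

  Given $1 < \rho_1 < \rho_2$, choose $t > 0$ such that
  \[ \frac{t(\rho_1-1)}{\pi\rho_1} < 1 < \frac{t(\rho_2-1)}{\pi\rho_2}. \]
  Let $m$ and the order $\mu$ tend to infinity with $\mu/m \to t$. Then
  eventually $k_{\mu,1} < k_{\nu,m}$ at $\rho_1$ and
  $k_{\mu,1} > k_{\nu,m}$ at $\rho_2$. So the two are equal at some
  $\rho$ in between.
\end{proof}

By theorem~\ref{odd theorem}, when $n$ is odd all these values of $\rho$
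are transcendental.

\begin{thebibliography}{9}

\bibitem{Bobkov}
V.~Bobkov.
\newblock On exact Pleijel's constant for some domains.
\newblock \emph{Doc. Math.}, 23:799--813, 2018.

\bibitem{GMWW}
J.~Guo, W.~M\"uller, W.~Wang and Z.~Wang.
\newblock The Weyl formula for planar annuli.
\newblock \emph{J. Funct. Anal.}, 281, 2021.

\bibitem{LM}
Y.~Lvovsky and D.~Mangoubi.
\newblock Bounded multiplicity for eigenvalues of a circular vibrating
  clamped plate.
\newblock \emph{J. Differential Geom.}, 121, 2022.

\bibitem{Shidlovskii}
A.~B. Shidlovskii.
\newblock \emph{Transcendental Numbers}.
\newblock De Gruyter, Berlin, 1989.

\bibitem{Siegel}
C.~L. Siegel.
\newblock \"Uber einige Anwendungen diophantischer Approximationen,
  Erster Teil.
\newblock \emph{Abh. Preuss. Akad. Wiss., Phys.-Math. Kl.}, no.~1, 1929.

\bibitem{Watson}
G.~N. Watson.
\newblock \emph{A Treatise on the Theory of Bessel Functions}.
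\newblock Cambridge University Press, second edition, 1944.

\end{thebibliography}

\end{document}
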